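\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pen}{\operatorname{Pen}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}

\begin{document}

\title{Adapting to Unknown Knots:\\ the Exact Minimax Risk of Change-Point\\ and Free-Knot Spline Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A signal of length $n$ is observed in Gaussian white noise of variance $\sigma^2$. It is a spline with at most $k$ knots at unknown positions. The order of the minimax squared-error risk is known. We find the constant, for every degree and smoothness of spline and every $k=o(n)$.

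Let $k_0$ be the fewest knots that can carry a bump of bounded support. The minimax risk is asymptotic to $2\sigma^2\lfloor k/k_0\rfloor\log(n/k)$ when $k\ge k_0$, and to $2\sigma^2k\log\log n$ when $1\le k<k_0$. Thus a change point costs $\sigma^2\log(n/k)$, half as much as a nonzero coordinate of a sparse vector. A knot of a cubic spline costs $\frac25\sigma^2\log(n/k)$.

For $k\ge k_0$, one polynomial-time estimator attains these constants without knowing the number of knots, the degree or the smoothness. It is built from the False Discovery Rate (FDR) penalty of Abramovich, Benjamini, Donoho and Johnstone, rewritten as a length on a tree. Its oracle inequality also gives the exact price of mimicking an oracle for the knots. In contrast, least-squares segmentation with a fixed price per change point has at least twice the minimax risk, however the price is tuned.
\end{abstract}

\section{Introduction}

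Fitting a curve with a few polynomial pieces is one of the basic tasks of statistics. With constant pieces it is change-point analysis, and with smoothly joined pieces it is spline regression. If the joins were known, least squares would settle the matter. The difficulty is the search for them, and the question is how much that search must cost.

For a sparse vector, the corresponding question has an exact answer, and FDR thresholding attains it adaptively. For splines, the answer has been known only up to constant factors. Such factors matter, since the competing segmentation criteria differ mainly in the constants of their penalties. This paper supplies the exact answer. The introduction describes the results and the reason for their form, and later sections give the proofs.

\subsection{Splines with Free Knots}

We observe
\[
y_i=\theta_i+\sigma z_i,\qquad i=1,\dots,n,
\]
where the $z_i$ are independent $N(0,1)$ and $\sigma$ is known. Fix an \emph{order} $m\ge1$ and a \emph{deficiency} $\nu\in\{1,\dots,m\}$. The class $\cS(m,\nu,k)$ consists of all vectors
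\begin{equation}\label{spline}
\theta_i=\pi(i)+\sum_{t=1}^k\ \sum_{l=m-\nu}^{m-1}c_{t,l}\,(i-\tau_t)_+^l .
\end{equation}
Here $\pi$ is a polynomial of degree less than $m$, the coefficients $c_{t,l}$ and the knots $\tau_t$ are arbitrary real numbers, and $x_+^0=1\{x>0\}$. The choice $m=\nu=1$ gives step signals with at most $k$ change points. The choice $\nu=m$ gives discontinuous piecewise polynomials, and $\nu=1$ gives splines of maximal smoothness. The minimax risk is
\[
R_n(m,\nu,k)=\inf_{\hat\theta}\ \sup_{\theta\in\cS(m,\nu,k)}E\|\hat\theta-\theta\|^2 .
\]

\subsection{Adapting to Unknown Knots}

Donoho and Johnstone \cite{DJ} proposed the fit with ideally placed knots as a benchmark for spatial adaptation, and came within a factor of order $\log^2n$ of it. Model selection gives risk of order $k\log(en/k)$ \cite{BM,Leb}. Gao, Han and Zhang \cite{GHZ} identified the order of the minimax risk for step signals. Shen, Han and Han \cite{SHH} did so for general splines with knots at the design points. They discovered a transition at
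\begin{equation}\label{k0}
k_0=\lfloor m/\nu\rfloor+1
\end{equation}
knots: the order is $\log\log n$ below $k_0$, and $k\log(en/k)$ from $k_0$ on. Their theorem is the closest earlier result, and the number $k_0$ is theirs. We know of no earlier determination of the constant for $k\ge2$, even for step signals.

Exact constants are available for sparse vectors \cite{DJHS,ABDJ} and for sparse regression with nearly orthogonal, isotropic Gaussian designs \cite{SC,GGWM}. The risk there is $2\sigma^2k\log(n/k)$, with $n$ the number of candidate variables. Guo et al.\ \cite{GGWM} point to non-orthogonal fixed designs as an open case. Model \eqref{spline} is an extreme instance, because neighboring truncated powers have correlation close to one.

\subsection{The FDR Penalty}

Our starting point is an idea of Abramovich, Benjamini, Donoho and Johnstone \cite{ABDJ}. They view the procedure of Benjamini and Hochberg \cite{BH} as penalized least squares, in which the $l$th discovery is charged the squared FDR boundary, about $2\sigma^2\log(n/l)$. They bound the risk by a \emph{theoretical complexity}, which is the same criterion evaluated without noise, plus an error term due to false discoveries. The largest theoretical complexity turns out to equal the minimax risk. Since the charge falls as discoveries accumulate, the method adapts to the sparsity.

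Now regard the coordinates as leaves of a binary tree. The paths from the root to $r$ evenly spread leaves cover about $r\log_2(n/r)$ nodes. So the FDR penalty is, to first order, a toll of $2\sigma^2\log2$ on each node of the spanning subtree. In this form it extends to discoveries at all scales. It also lets neighboring discoveries share their cost, which is what splines require.

\subsection{A Heuristic Count}

Each knot brings $\nu$ coefficients. For a spline to leave zero and return to it, $m$ linear conditions must hold. A bump therefore needs more than $m/\nu$ knots, that is, $k_0$ of them.

With $k$ knots we can build $\lfloor k/k_0\rfloor$ narrow bumps. Each has about $n/k$ hiding places, and cannot be located if its energy is below $2\sigma^2\log(n/k)$. A group of fewer than $k_0$ knots cannot hide in this way, since anything it does on a fine scale leaves a much larger trace on coarse scales. This suggests that the right unit of sparsity is the bump.

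\subsection{Main Results}

\begin{theorem}\label{main}
Fix $m$ and $\nu$. Let $n\to\infty$, with $k=k_n=o(n)$. Then
\[
R_n(m,\nu,k)\sim
\begin{cases}
2\sigma^2\lfloor k/k_0\rfloor\log(n/k), & k\ge k_0,\\
2\sigma^2k\log\log n, & 1\le k<k_0 .
\end{cases}
\]
\end{theorem}

The lower bounds use only integer knots at least $m$ apart, so the theorem also holds under that restriction. The upper bound for $k\ge k_0$ is a case of the following oracle inequality, in which the signal is arbitrary.

\begin{theorem}\label{oracle}
Fix $M\ge1$. There are a constant $C=C(M)$ and a randomized polynomial-time estimator $\hat\theta$, depending only on $n,\sigma,M$, with the following property. Let $1\le\nu\le m\le M$ and $0\le k<n$, and put $L=\log\{en/(k+1)\}$. For every $\theta\in\mathbb R^n$ and every $s\in\cS(m,\nu,k)$,
\[
E\|\hat\theta-\theta\|^2\le(1+CL^{-1/11})\|\theta-s\|^2+2\sigma^2\lfloor k/k_0\rfloor L+C\sigma^2(k+1)L^{10/11}.
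\]
\end{theorem}

Thus $\hat\theta$ is asymptotically minimax simultaneously for all $m\le M$, all $\nu$, and all $k_0\le k=o(n)$. To compare it with the benchmark of \cite{DJ}, define the ideal risk
\[
\mathcal I(\theta)=\inf_{0\le k<n}\ \inf_{s\in\cS(m,\nu,k)}\{\|\theta-s\|^2+\sigma^2(m+\nu k)\},
\]
which charges $\sigma^2$ for each coefficient and nothing for finding the knots.

\begin{corollary}\label{ideal}
As $n\to\infty$,
\[
\inf_{\tilde\theta}\sup_{\theta\in\mathbb R^n}\frac{E\|\tilde\theta-\theta\|^2}{\mathcal I(\theta)}\sim\frac{2\log n}{\nu k_0},
\]
and $\hat\theta$ attains this limit.
\end{corollary}

\begin{proof}
The upper bound follows from Theorem \ref{oracle} and $1\le L\le\log(en)$. For the lower bound, apply Theorem \ref{main} with $k=\lfloor\log n\rfloor$, and note that $\mathcal I\le\sigma^2(m+\nu k)$ on $\cS(m,\nu,k)$.
\end{proof}

The table gives the constants for $k\to\infty$ in four familiar cases.
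\begin{center}
\begin{tabular}{lccc}
 & $k_0$ & $R_n/\{\sigma^2k\log(n/k)\}$ & price of the oracle\\ \hline
step signals & 2 & $1$ & $\log n$\\
discontinuous piecewise linear & 2 & $1$ & $\frac12\log n$\\
continuous piecewise linear & 3 & $2/3$ & $\frac23\log n$\\
cubic splines & 5 & $2/5$ & $\frac25\log n$
\end{tabular}
\end{center}

\subsection{Interpretations}

\subsubsection{Comparison with other estimators}

The standard estimator of a step signal is the minimizer $\hat\theta^\lambda$ of
\[
\|y-b\|^2+\lambda\,\#\{i:b_i\ne b_{i+1}\}.
\]
The Schwarz criterion \cite{Yao} has this form, as does the criterion commonly solved by PELT \cite{KFE}. No choice of price makes it efficient.

\begin{theorem}\label{potts}
Let $2\le k=o(n)$, and let $\lambda=\lambda_{n,k}\ge0$ be any nonrandom sequence. Then
\[
\sup_{\theta\in\cS(1,1,k)}E\|\hat\theta^\lambda-\theta\|^2\ge(2-o(1))R_n(1,1,k).
\]
\end{theorem}

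A high price misses real spikes, because each spike is charged twice. A low price creates false spikes beside real jumps, where one extra change point is enough.

Penalties that depend on segment lengths \cite{ZS,VFLR}, and FDR control of change points \cite{LMS}, have been developed for detection and localization. Trend filtering is known to adapt, up to logarithms, to well separated knots \cite{GLCS}. These works do not give the constant in the risk.

\subsubsection{Scope}

For $k<k_0$ we use a separate estimator that knows $k$, and we claim no sharp adaptation there. The tuning constants below are chosen for ease of proof. We borrow the penalty and the complexity argument from FDR thresholding, but we make no claim of FDR control at a nominal level.

\subsection{Contents}

Section 2 defines the estimator. Section 3 separates the main theorem into an upper and a lower bound. Section 4 proves the lower bound. Section 5 gives three lemmas on splines, and Section 6 uses them to prove the upper bound. Section 7 treats $k<k_0$, and Section 8 proves Theorem \ref{potts}. Section 9 is an appendix on Gaussian maxima.

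\section{The FDR Penalty on a Tree}

From now on $\sigma=1$. Several ingredients of the construction are standard. They are noise splitting \cite{Nem}, a pilot fit by model selection \cite{BM}, piecewise polynomial wavelets \cite{Alp}, and a random shift of the grid \cite{CD}. Penalties that describe a tree, or another structured support, appear in \cite{Don,HZM}. What we need here is a toll with the exact FDR constant, together with an exact count of the nodes that a spline must pay for.

Fix $0<\eps\le\eps_0$, where $\eps_0=\eps_0(M)$ is a small constant.

\medskip\noindent\emph{Independent copies.} Given positive weights $\alpha_t$ with sum one, draw independent $w_t\sim N(0,I/\alpha_t)$ and set
\[
y^{(t)}=y+w_t-\sum_u\alpha_uw_u .
\]
A covariance calculation shows that the $y^{(t)}$ are independent, with laws $N(\theta,I/\alpha_t)$. We use the three weights $\eps$, $1-2\eps$, $\eps$.

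\medskip\noindent\emph{The pilot.} Put
\[
\psi(j)=j\log(en/j),\qquad \Psi(j)=\psi(j)+\eps^{-11}j,\qquad c=4(M+2).
\]
Consider all partitions of $\{1,\dots,n\}$ into $j$ intervals, and all vectors $b$ that are polynomial of degree less than $M$ on each interval. Let $\tilde\theta$, with $\tilde\jmath$ intervals, minimize
\[
\|y^{(1)}-b\|^2+8c\,\Psi(j)/\eps .
\]
The set $\cA$ of \emph{anchors} consists of $0$ and the right endpoints of the chosen intervals.

\medskip\noindent\emph{The tree.} Let $N$ be the power of two with $2n\le N<4n$. Draw $U$ uniformly from $\{1,\dots,N/2\}$, and set $\Omega=\{1-U,\dots,N-U\}$. Then $\Omega\supset\{0,\dots,n\}$. Extend all signals and fits to $\Omega$ by zero, and extend each $y^{(t)}$ by independent noise of the same variance.

The \emph{nodes} are the intervals of length at least two obtained by repeatedly halving $\Omega$. Let $V_I$ be the space of vectors that are polynomial of degree less than $M$ on $I$ and zero elsewhere. For a node with halves $I_-$ and $I_+$, put
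\[
W_I=(V_{I_-}\oplus V_{I_+})\ominus V_I .
\]
At the root, omit the subtraction of $V_I$. The $W_I$ have dimension at most $2M$, and they decompose $\mathbb R^\Omega$ orthogonally. Write $g_I$ for the projection of $g$ on $W_I$, and $g_B=\sum_{I\in B}g_I$ for a set $B$ of nodes.

\medskip\noindent\emph{The penalty.} Let $T_0$ be the set of nodes that contain an anchor. These nodes carry no toll. Let $\ell(B)$ be the number of nodes outside $T_0$ that contain a member of $B$. Define
\begin{equation}\label{pen}
\Pen(B)=\kappa\,\ell(B)+\eps^{-4}|B|,\qquad \kappa=2(1+8\eps)\log2 .
\end{equation}
The toll for adding a node $I$ is about $2\log(D/|I|)$, where $D$ is the length of its smallest ancestor already in use. After $l$ evenly spread discoveries, $D$ is about $n/l$. For the finest nodes we then recover the squared FDR boundary $2\log(n/l)$.

\medskip\noindent\emph{Discovery and refitting.} With $v=y^{(2)}-\tilde\theta$, let $\hat B$ minimize the \emph{empirical complexity}
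\[
\|v_{B^c}\|^2+\Pen(B).
\]
Let $\hat\theta_\eps$ be the restriction to $\{1,\dots,n\}$ of $\tilde\theta+(y^{(3)}-\tilde\theta)_{\hat B}$. Section 6.5 chooses $\eps$ from the data.

\medskip
The pilot is found by dynamic programming in $O(n^3)$ operations. The set $\hat B$ is found in one pass up the tree. Indeed, the best net gain within a node $I\notin T_0$ satisfies
\[
G(I)=\bigl\{(\|v_I\|^2-\eps^{-4})_++G(I_-)+G(I_+)-\kappa\bigr\}_+ ,
\]
and $\kappa$ is omitted for $I\in T_0$. Averaging the final estimator over the randomization gives a nonrandomized estimator with no greater risk.

\section{Upper and Lower Bounds}

\subsection{General Conventions}

The letter $C$ denotes constants depending only on $M$, and $A\lesssim B$ means $A\le CB$. For an interval $J$ of integers, $\|g\|_J^2=\sum_{i\in J}g_i^2$.

Knots outside $[1,n)$ can be dropped from \eqref{spline}, after changing $\pi$. The \emph{site} of a knot $\tau$ is the integer $\lfloor\tau\rfloor$. We say that an interval contains a knot if it contains its site. Note that $q<k_0$ is equivalent to $q\nu\le m$.

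\subsection{Upper Bound Result}

\begin{theorem}\label{upper}
In the setting of Theorem \ref{oracle}, for $0<\eps\le\eps_0$,
\[
E\|\hat\theta_\eps-\theta\|^2\le(1+C\eps)\|\theta-s\|^2+2\lfloor k/k_0\rfloor L+C(k+1)(\eps L+\eps^{-10}).
\]
\end{theorem}

\begin{theorem}\label{upperfew}
If $1\le k<k_0$, then $R_n(m,\nu,k)\le(2k+o(1))\log\log n$.
\end{theorem}

\subsection{Lower Bound Result}

\begin{theorem}\label{lower}
In both cases of Theorem \ref{main}, $R_n$ is at least $1-o(1)$ times the stated expression.
\end{theorem}

Together, the three theorems prove Theorem \ref{main}. For $k\ge k_0$, take $s=\theta$ and $\eps=L^{-1/11}$ in Theorem \ref{upper}. We begin with the lower bound.

\section{Proof of the Lower Bound}

\subsection{Hidden Spikes}

The first step is the familiar single-spike argument for sparse vectors, in a form that allows a little correlation.

\begin{lemma}\label{spikes}
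Let $\varphi_{t,l}$, for $t\le r$ and $l\le Q$, be vectors whose Gram matrix has all eigenvalues in $[1-\delta,1+\delta]$. Suppose a parameter set contains $a\sum_t\varphi_{t,l_t}$ for all $a>0$ and all $l_1,\dots,l_r$. As $Q\to\infty$ and $\delta\to0$, its minimax risk is at least $(2-o(1))r\log Q$, uniformly in $r$.
\end{lemma}

\begin{proof}
Write $\theta=\sum b_{t,l}\varphi_{t,l}$. After projecting an estimator on the span, its loss is at least $(1-\delta)\|\hat b-b\|^2$. The least-squares estimate of $b$ is sufficient, and its covariance dominates $(1+\delta)^{-1}I$. It can therefore be simulated from an observation of $b$ in white noise of variance $(1+\delta)^{-1}$. By rescaling, it suffices to treat $N(b,I)$.

Fix $\eta>0$, take $a=(1-\eta)\sqrt{2\log Q}$, and draw the $l_t$ independently and uniformly. The Bayes problem splits into $r$ copies. In each copy, the posterior probability $p$ of the true index $l_*$ satisfies
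\[
p\le\exp\Bigl\{a\Bigl(a+z_{l_*}-\max_{l\ne l_*}z_l\Bigr)\Bigr\}.
\]
The maximum is $(1+o_P(1))\sqrt{2\log Q}$, so $p\to0$ in probability. The posterior mean loses $a^2(1-p)^2$ at the true coordinate. Now let $\eta\to0$.
\end{proof}

\subsection{Least Favorable Families}

Suppose $k\ge k_0$. Place knots at $m,2m,\dots,k_0m$. Since $k_0\nu>m$, some nontrivial combination of their truncated powers vanishes to the right of the last knot. It also vanishes to the left of the first.

Consider the first knot that has a nonzero coefficient. It cannot be the last knot. On the following $m$ integers the combination is a nonzero polynomial of degree less than $m$, so it is not zero at all of them. We thus have a nonzero bump with $k_0$ knots in a window of length $(k_0+1)m$.

Put $r=\lfloor k/k_0\rfloor$. Take $rQ$ normalized translates of the bump in disjoint windows, with $Q=\lfloor n/\{r(k_0+1)m\}\rfloor$. They are orthonormal, any $r$ of them use at most $k$ knots, and $\log Q\sim\log(n/k)$. Lemma \ref{spikes} applies.

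Now suppose $1\le k<k_0$. Put $D=\lceil\log n\rceil$, and let $\tau_l=D^l$ for all $l\ge1$ with $D^l\le n/2$. Let $\varphi_l$ be the unit vector proportional to $(\tau_l-i)^{m-1}1\{i\le\tau_l\}$. This is a spline with one knot, and its entries are $O(\tau_l^{-1/2})$. For $l<l'$,
\[
|\langle\varphi_l,\varphi_{l'}\rangle|\le\|\varphi_l\|_1\|\varphi_{l'}\|_\infty\lesssim D^{-(l'-l)/2}.
\]
So the Gram matrix is $I+O(D^{-1/2})$ in operator norm. Divide the indices into $k$ groups of size $Q\asymp\log n/\log\log n$, and apply Lemma \ref{spikes} with $r=k$. This proves Theorem \ref{lower}.\qed

\section{Lemmas on Splines}

We use the following equivalence of norms. If $\pi$ is a polynomial of degree less than $M$, and $J$ is an interval of integers, then
\begin{equation}\label{poly}
\max_J\pi^2\lesssim\|\pi\|_J^2/|J| .
\end{equation}
If $|J|\ge M$, the maximum may be taken over any real interval of length at most $C|J|$ that contains $J$. To see this, rescale $J$ to unit length. For each $|J|\ge M$ the right side is a squared norm on a fixed finite-dimensional space, and it converges to the squared $L_2$ norm as $|J|\to\infty$. For $|J|<M$, inequality \eqref{poly} is trivial.

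\subsection{Few Knots Cannot Make a Spike}

\begin{lemma}\label{continue}
Let $\tau_1,\dots,\tau_q\in[0,1]$ be distinct, with $q\nu\le m$. Put
\[
f(x)=\sum_{t=1}^q\sum_{l=m-\nu}^{m-1}c_{t,l}(x-\tau_t)_+^l,\qquad
\pi(x)=\sum_{t=1}^q\sum_{l=m-\nu}^{m-1}c_{t,l}(x-\tau_t)^l .
\]
Then $\sup_{[0,1]}|f|\lesssim\sup_{[0,1]}|\pi|$, uniformly in the knots.
\end{lemma}

\begin{proof}
List the knots as $u_1,\dots,u_{q\nu}$, repeating each $\nu$ times. Put $F_x(u)=(x-u)_+^{m-1}$ and $G_x(u)=(x-u)^{m-1}$. For $x$ not a knot, $f(x)$ and $\pi(x)$ are obtained by applying one and the same linear functional to $F_x$ and $G_x$. This functional is a combination of derivatives of order less than $\nu$ at the knots. By Newton's form of Hermite interpolation, it is a combination of divided differences:
\[
f(x)=\sum_{j\le q\nu}\alpha_j\,[u_1,\dots,u_j]F_x,\qquad
\pi(x)=\sum_{j\le q\nu}\alpha_j\,[u_1,\dots,u_j]G_x .
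\]

As a polynomial in $x$, the divided difference $[u_1,\dots,u_j]G_x$ has degree $m-j$, leading coefficient $\pm\binom{m-1}{j-1}$, and bounded coefficients. Solving the triangular system gives $|\alpha_j|\lesssim\sup|\pi|$.

Next, $(j-1)!\,[u_1,\dots,u_j]F_x$ is an average of the derivative $F_x^{(j-1)}$ over $[0,1]$. This derivative is bounded, because $j-1\le m-1$. The claim follows for $x$ not a knot. It follows at the knots by left continuity, since $f(0)=0$.
\end{proof}

Given an interval $I$ and an integer $\Lambda$, let $I^*$ be the set of integers within distance $\Lambda|I|$ of $I$.

\begin{lemma}\label{nospike}
Let $\Lambda\ge\Lambda_0(M)$. Suppose that on $I^*$ the vector $g$ is a polynomial of degree less than $M$ plus a spline \eqref{spline} with fewer than $k_0$ knots in $I^*$. Then
\[
\|g\|_I^2\lesssim\Lambda^{-1}\|g\|_{I^*}^2 .
\]
\end{lemma}

\begin{proof}
There are at most $M$ knots in $I^*$. So each of the two components of $I^*\setminus I$ contains a knot-free interval, $J_-$ or $J_+$, of length at least $\Lambda|I|/(2M+2)\ge M$. On $J_\pm$ the vector $g$ equals a polynomial $\pi_\pm$. By \eqref{poly}, on the convex hull of $I^*$,
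\[
\pi_\pm^2\lesssim\|g\|_{I^*}^2/(\Lambda|I|).
\]
Between $J_-$ and $J_+$ we have $g=\pi_-+f$, where $f$ collects the truncated powers of the intervening knots. The polynomial continuation of $f$ is $\pi_+-\pi_-$. After rescaling, Lemma \ref{continue} gives $\max_Ig^2\lesssim\|g\|_{I^*}^2/(\Lambda|I|)$. Sum over $I$.
\end{proof}

\subsection{Coefficients of One Piece}

\begin{lemma}\label{piece}
Let $g$ be a polynomial of degree less than $M$ on an interval $J\subset\Omega$, and zero elsewhere. At each level of the tree, $g_I\ne0$ for at most two nodes. These nodes meet $J$, and
\[
\|g_I\|\lesssim\|g\|\min\{|I|/|J|,\ |J|/|I|\}^{1/2}.
\]
In particular, $\sum_I\|g_I\|\lesssim\|g\|$.
\end{lemma}

\begin{proof}
If $g_I\ne0$, then $I$ contains an endpoint of $J$. For $|I|\le|J|$, use $\|g_I\|\le\|g\|_I$ and \eqref{poly}. For $|I|>|J|$, note that by \eqref{poly} a unit vector of $W_I$ has entries $O(|I|^{-1/2})$. Hence $\|g_I\|\lesssim|I|^{-1/2}\|g\|_1\le(|J|/|I|)^{1/2}\|g\|$.
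\end{proof}

\section{Proof of the Upper Bound}

Fix $\theta$ and $s\in\cS(m,\nu,k)$. Write
\[
\rho=\theta-s,\qquad h=\theta-\tilde\theta,\qquad r=\lfloor k/k_0\rfloor,\qquad H=\|\rho\|^2+\Psi(k+1)/\eps .
\]
Every negligible term will be bounded by a multiple of
\begin{equation}\label{budget}
\eps^2H=\eps^2\|\rho\|^2+(k+1)(\eps L+\eps^{-10}).
\end{equation}
We have $v=h+\varsigma z$, where $\varsigma^2=1/(1-2\eps)$, and $z$ now denotes a standard Gaussian vector on $\Omega$ independent of the pilot and of $U$.

\subsection{Empirical and Theoretical Complexities}

Define the \emph{theoretical complexity}
\[
\cK(h)=\min_B\{\|h_{B^c}\|^2+\Pen(B)\}.
\]
Condition on the pilot and on $U$, and let $B$ attain this minimum. The penalty is subadditive. Comparing the empirical complexities of $\hat B$ and $\hat B\cup B$ therefore gives
\[
\|v_{B\setminus\hat B}\|^2\le\Pen(\hat B\cup B)-\Pen(\hat B)\le\Pen(B).
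\]
It follows that
\[
\|h_{B\setminus\hat B}\|^2\le(1+\eps)\Pen(B)+2\eps^{-1}\varsigma^2\|z_B\|^2 .
\]
The last term has mean $O(|B|/\eps)$, which is $O(\eps\Pen(B))$.

Since $y^{(3)}$ is independent of $\hat B$, the risk given $\hat B$ is at most $\|h_{\hat B^c}\|^2+2M|\hat B|/\eps$. Also $\|h_{\hat B^c}\|^2\le\|h_{B^c}\|^2+\|h_{B\setminus\hat B}\|^2$. We arrive at the basic bound
\begin{equation}\label{basic}
E\|\hat\theta_\eps-\theta\|^2\le(1+C\eps)E\cK(h)+2M\,E|\hat B|/\eps .
\end{equation}
The first term carries the minimax constant. The second is the error term.

\begin{proposition}\label{complexity}
$E\cK(h)\le(1+\eps)\|\rho\|^2+2rL+C\eps^2H$.
\end{proposition}

\begin{proposition}\label{error}
$E|\hat B|/\eps\lesssim\eps^2H$.
\end{proposition}

Theorem \ref{upper} follows from these two propositions, \eqref{budget} and \eqref{basic}. Both proofs need a coarse bound on the pilot.

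\subsection{The Pilot}

\begin{lemma}\label{pilot}
Let $K=k+\tilde\jmath+1$. Then
\[
E\|h\|^2\lesssim H,\qquad E|T_0|\lesssim\eps H,\qquad EK\lesssim\eps^{12}H .
\]
\end{lemma}

\begin{proof}
The vector $s$ is piecewise polynomial on a partition into $j\le k+1$ intervals. For any other partition, into $j'$ intervals, let $\Pi$ project on the sum of the two spaces of piecewise polynomials. Its rank is at most $M(j+j')$. Put $\xi=y^{(1)}-\theta$, and let $Z_0$ be the maximum over partitions of
\[
\eps\|\Pi\xi\|^2-c\{\psi(j)+\psi(j')\}.
\]
There are at most $e^{\psi(j')}$ partitions of size $j'$, and $\psi(j')\ge j'$. Lemma \ref{chisq} with $\gamma=1/4$ gives $EZ_0\le4\log\sum_{j'\ge1}e^{-j'}\le0$.

Now take $\Pi$ to correspond to the pilot's partition. By the definition of $\tilde\theta$,
\[
\|h\|^2+8c\Psi(\tilde\jmath)/\eps\le\|\rho\|^2+8c\Psi(j)/\eps+2\langle\xi,\tilde\theta-s\rangle .
\]
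The last term is at most $4\|\Pi\xi\|^2+(\|h\|^2+\|\rho\|^2)/2$. Therefore
\[
\tfrac12E\|h\|^2+4cE\Psi(\tilde\jmath)/\eps\le\tfrac32\|\rho\|^2+12c\Psi(k+1)/\eps\lesssim H .
\]
This bounds $E\|h\|^2$ and $E\tilde\jmath$, and $k+1\le\eps^{12}H$ by definition. Finally,
\[
|T_0|\le\sum_{u=1}^{\log_2N}\min(\tilde\jmath+1,N2^{-u})\lesssim\psi(\tilde\jmath).\qedhere
\]
\end{proof}

\subsection{Maximal Theoretical Complexity}

We prove Proposition \ref{complexity}. Put $g=s-\tilde\theta$, so that $h=g+\rho$ and $E\|g\|^2\lesssim H$. Call the anchors and the knot sites of $s$ \emph{marks}. There are at most $K$ of them. They cut $\Omega$ into intervals on which $g$ is polynomial, so $g_I=0$ unless $I$ contains a mark.

Take $\Lambda=\lceil\eps^{-3}\rceil$. Call a node $I$ \emph{light} if $I^*$ contains no anchor and fewer than $k_0$ knots, and \emph{heavy} otherwise. Every ancestor of a heavy node is heavy. We evaluate the complexity at
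\[
B=\{I\text{ heavy}:\ \|g_I\|>1\}.
\]

\medskip\noindent\emph{Light nodes carry little energy.} Let $\mathcal M$ be the family of maximal light nodes that contain a knot. Its members are disjoint. Every light node with $g_I\ne0$ lies in one of them.

No point $x$ belongs to more than $2k_0$ of the sets $I^*$, $I\in\mathcal M$. Indeed, if $k_0$ of these nodes had a knot on the same side of $x$, then the set $I^*$ belonging to the farthest of those knots would contain them all.

For $I\in\mathcal M$, the set $I^*$ lies within one interval of the pilot, so Lemma \ref{nospike} applies. Hence
\begin{equation}\label{light}
\sum_{I\text{ light}}\|g_I\|^2\le\sum_{I\in\mathcal M}\|g\|_I^2\lesssim\eps^3\|g\|^2 .
\end{equation}

\medskip\noindent\emph{Few coefficients are large.} Apply Lemma \ref{piece} to each polynomial piece of $g$. The Cauchy--Schwarz inequality gives $\sum_I\|g_I\|\lesssim\sqrt K\|g\|$. By Lemma \ref{pilot}, this has mean $O(\eps^6H)$. The sum $\sum_I\|g_I\|$ bounds both $|B|$ and the total energy of the nodes with $\|g_I\|\le1$. Together with \eqref{light}, this yields
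\begin{equation}\label{few}
E|B|\lesssim\eps^6H,\qquad E\|g_{B^c}\|^2\lesssim\eps^3H .
\end{equation}

\medskip\noindent\emph{The toll.} Each node counted by $\ell(B)$ is heavy, contains a knot, and contains no anchor. There are two kinds.

A node of the first kind contains at least $k_0$ knots. If $r=0$ there are none. Otherwise each level has at most $r$ of them, so their number is at most
\[
\sum_{u=1}^{\log_2N}\min(r,N2^{-u})\le r\log_2(N/r)+Cr\le rL/\log2+Cr .
\]
The last step uses $N<4n$ and $k+1\le2k_0r$. This is where the constant in Theorem \ref{main} arises.

A node $I$ of the second kind contains fewer than $k_0$ knots. Since it is heavy, $I^*\setminus I$ contains a mark. Hence there are two consecutive marks, at a distance $d\le(\Lambda+1)|I|$, exactly one of which lies in $I$.

Fix such a pair of marks. At each level it accounts for at most two nodes. The shift $U$ is independent of the pilot, and is uniform modulo $2^u$ for $2^u\le N/2$. So the nodes of length $2^u$ separate the pair with probability $\min(1,d2^{-u})$. The expected number of nodes due to the pair is at most
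\[
2\sum_{u:\ 2^u\ge d/(\Lambda+1)}\min(1,d2^{-u})\lesssim\log\Lambda .
\]
There are fewer than $K$ pairs. Combining the two kinds,
\begin{equation}\label{toll}
\kappa E\ell(B)\le2(1+8\eps)rL+Cr+C\log(1/\eps)EK\le2rL+C\eps^2H .
\end{equation}

Finally,
\[
\cK(h)\le(1+\eps)\|\rho\|^2+2\eps^{-1}\|g_{B^c}\|^2+\kappa\ell(B)+\eps^{-4}|B| .
\]
Take expectations and insert \eqref{few} and \eqref{toll}.\qed

\subsection{The Error Term}

We prove Proposition \ref{error}. The point is that noise alone cannot pay the toll.

\begin{lemma}\label{kraft}
With $x=1/(2+2\eps)$ and $\omega=\eps^3/4$,
\[
\sum_Bx^{\ell(B)}\omega^{|B|}\le\exp(3\eps^2|T_0|).
\]
\end{lemma}

\begin{proof}
For $I\notin T_0$, let $\Gamma_I$ be the corresponding sum over the nonempty sets $B$ in the subtree rooted at $I$, counting only the nodes of that subtree. Then
\[
\Gamma_I=x\{(1+\omega)(1+\Gamma_{I_-})(1+\Gamma_{I_+})-1\},
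\]
with $\Gamma=0$ for intervals of length one. If $\Gamma_{I_\pm}\le\eps^2$, the expression in braces is at most $2\eps^2+\eps^4+4\omega\le(2+2\eps)\eps^2$. By induction, $\Gamma_I\le\eps^2$.

At most $2|T_0|$ such subtrees hang from $T_0$. So the full sum is at most $(1+\omega)^{|T_0|}(1+\eps^2)^{2|T_0|}$.
\end{proof}

Put $a_0=\log(1/\omega)+M\log(1/\eps)$, and define
\[
Z=\max_B\Bigl\{\tfrac{1-\eps}2\|z_B\|^2-\ell(B)\log(2+2\eps)-a_0|B|\Bigr\}\ge0 .
\]
The variable $\|z_B\|^2$ is chi-squared with at most $2M|B|$ degrees of freedom. Lemmas \ref{chisq} and \ref{kraft} give $EZ\le3\eps^2E|T_0|$.

Comparing $\hat B$ with the empty set shows that
\[
\Pen(\hat B)\le\|v_{\hat B}\|^2\le(1+\eps)\varsigma^2\|z_{\hat B}\|^2+2\|h\|^2/\eps .
\]
For $\eps_0$ small enough,
\[
\frac{2(1+\eps)\log(2+2\eps)}{(1-\eps)(1-2\eps)}\le\kappa,\qquad
\frac{2(1+\eps)a_0}{(1-\eps)(1-2\eps)}\le\frac{\eps^{-4}}2 .
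\]
When $\|z_{\hat B}\|^2$ is bounded by means of $Z$, the terms in $\ell(\hat B)$ therefore cancel, and we are left with
\[
\tfrac12\eps^{-4}|\hat B|\le CZ+2\|h\|^2/\eps .
\]
By Lemma \ref{pilot}, $E|\hat B|\lesssim\eps^3H$.\qed

\subsection{From Fixed to Data-Driven Tuning}

We deduce Theorem \ref{oracle}. Let $\eta=\frac14(\log en)^{-1/4}$. First split $y$ into two copies, with weights $1-\eta$ and $\eta$. From the first copy, whose noise variance is $1/(1-\eta)$, compute $\hat\theta_\eps$ for $\eps=\eps_0/t$ and all integers $1\le t\le\log(en)$. Let $\hat\theta$ be the candidate nearest to the second copy.

Let $\theta^*$ be the candidate with $t=\lfloor L^{1/11}\rfloor$. By Theorem \ref{upper} and $\eta\lesssim L^{-1/11}$, it obeys the bound of Theorem \ref{oracle}. Let $\zeta$ be the largest absolute component of the second copy's noise along the directions from $\theta^*$ to the other candidates. Then
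\begin{align*}
\|\hat\theta-\theta\|^2&\le\|\theta^*-\theta\|^2+2\zeta\|\hat\theta-\theta^*\|\\
&\le(1+2\eta)\|\theta^*-\theta\|^2+2\eta\|\hat\theta-\theta\|^2+\zeta^2/\eta .
\end{align*}
By Lemma \ref{chisq}, and because $(k+1)L\ge\log(en)$,
\[
E\zeta^2/\eta\lesssim\eta^{-2}\log(2\log en)\lesssim(\log en)^{10/11}\le(k+1)L^{10/11}.
\]
Rearranging completes the proof.\qed

\section{Fewer than $k_0$ Knots}

We prove Theorem \ref{upperfew}. No bump can now be formed, and what remains unknown is the \emph{scale} at which each knot sits beside an anchor. Write $L_2=\log\log n$. Take $M=m$, fix a small $\eps$, and use the three copies and the tree of Section 2, with any fixed $U$.

Let $g$ be the difference of two members of $\cS(m,\nu,k)$. Let $\cA$ consist of $0$, $n$, and the knot sites of either one of the two. Then $g$ has at most $2k+1$ polynomial pieces $J$ in $\{1,\dots,n\}$. For any interval $J$, put $d_J=1+\dist(J,\cA)/|J|$. Between consecutive points of $\cA$, the spline $g$ has fewer than $k_0$ knots. Lemma \ref{nospike} therefore gives
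\begin{equation}\label{far}
\|g\|_J\lesssim\|g\|/\sqrt{d_J}
\end{equation}
for each piece, the bound being trivial when $d_J$ is bounded.

\subsection{The Pilot}

Let $\tilde\theta\in\cS(m,\nu,k)$ minimize $\|y^{(1)}-b\|^2$ over that class to within $1$. A measurable choice can be made from a countable dense subset. Put $h=\theta-\tilde\theta$. We claim that
\begin{equation}\label{pilotfew}
E\|h\|^2\lesssim L_2/\eps .
\end{equation}
A bound of this order is in \cite{SHH}. We give a proof that covers real knots.

Form $\cA$ from the true knots, so that it is nonrandom. Let $z'=\sqrt\eps\,(y^{(1)}-\theta)$. Since $\sum_Id_I^{-2}\lesssim\log n$, Lemma \ref{chisq} shows that
\[
Z_1=\max_I(\|z'_I\|^2-8\log d_I)_+
\]
has mean $O(L_2)$. If a node $I$ meets a piece $J$ of $h$, then $d_I\le1+d_J|J|/|I|$. Summing the bound of Lemma \ref{piece} over levels, and then using \eqref{far},
\[
|\langle z',h1_J\rangle|\lesssim\|h\|_J\,(1+Z_1+\log d_J)^{1/2}\lesssim\|h\|(1+Z_1)^{1/2}.
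\]
The inequality $\|h\|^2\le2\eps^{-1/2}|\langle z',h\rangle|+1$ now gives \eqref{pilotfew}.

\subsection{Testing Scales}

Now form $\cA$ from the knots of $\tilde\theta$, and put $\Lambda=\lceil\eps^{-2}\rceil$. For $a\in\cA$ and a power of two $t\le N$, define the group of nodes
\[
\cG(a,t)=\{I:\ t/\Lambda\le|I|\le\Lambda t,\ \dist(I,a)\le2\Lambda t\}.
\]
There are $O(\log n)$ groups. Each has $O_\eps(1)$ nodes, and each node lies in $O_\eps(1)$ groups.

Keep a group automatically if $t$ is within a factor $2(k+1)$ of the length of a gap between consecutive points of $\cA$. Keep any other group if $\|v_\cG\|^2>2(1+6\eps)L_2$, where $v=y^{(2)}-\tilde\theta=h+\varsigma z$. Let $\hat B$ be the union of the kept groups, and refit from $y^{(3)}$ as in Section 2.

\medskip\noindent\emph{Variance.} Only $O(1)$ groups are kept automatically. By \eqref{pilotfew}, the expected number of groups with $\|h_\cG\|^2>\eps^2L_2$ is $O_\eps(1)$. Any other group passes the test only if $\|z_\cG\|^2>2(1+2\eps)L_2$, provided $\eps$ is small. This event has probability $o(1/\log n)$. Hence $E|\hat B|=O_\eps(1)$, and so the variance of the refit is $O_\eps(1)$.

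\medskip\noindent\emph{Bias.} To each piece $J$ of $h$ with $\dist(J,\cA)\le\Lambda|J|$, assign the group $\cG(a,t)$ with $a$ nearest to $J$ and $|J|\le t<2|J|$. Let $B$ be the union of the assigned groups. Apply Lemma \ref{piece} to these pieces and \eqref{far} to the others. This gives
\[
E\|h_{B^c}\|^2\lesssim E\|h\|^2/\Lambda\lesssim\eps L_2 .
\]

In each gap of $\cA$, the longest piece fills at least a fraction $1/(k+1)$ of the gap, so its group is kept automatically. At most $k$ other pieces remain in all. If the group of such a piece is not kept, then
\[
\|h_\cG\|\le\{2(1+6\eps)L_2\}^{1/2}+\varsigma\|z_\cG\| .
\]
The assigned groups do not depend on $z$. So the total risk is at most $(2k+C\eps)L_2+O_\eps(\sqrt{L_2})$. Let $n\to\infty$, and then $\eps\to0$.\qed

\section{Least-Squares Segmentation}

We prove Theorem \ref{potts}. Suppose first that $k$ is fixed. Put $r=\lfloor k/2\rfloor$, and in this section let $L=\log n$. We must show that the maximum risk is at least $(4r-o(1))L$. Fix a small $\eta>0$. By passing to subsequences, we may assume that one of the two cases below holds for all $n$.

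Write $z(I)=\sum_{i\in I}z_i$ and $q(I)=z(I)^2/|I|$. All estimates hold with probability tending to one, uniformly over intervals, and rest on Lemma \ref{sums}.

\subsection{A High Price: $\lambda\ge(2-\eta)L$}

Let $\theta$ consist of $r$ spikes of squared height $A=(4-8\eta)L$, at the points $\lfloor tn/(r+1)\rfloor$. A segmentation with $j\ge1$ change points has criterion
\[
\|y\|^2-\sum_Iy(I)^2/|I|+\lambda j .
\]
Call $y(I)^2/|I|$ the gain of the segment $I$. Charge half of each interior segment's gain to each of its ends. Charge the whole gain of each of the two outer segments to its one change point.

By Lemma \ref{sums}(b), an outer segment has gain $o(L)$. A segment containing a spike has gain at most $A/|I|+o(L)$. The charge on a change point is therefore, up to $o(L)$, at most:
\begin{itemize}
\item $L$, if neither adjacent segment contains a spike, by Lemma \ref{sums}(a);
\item $A/4+L$, if exactly one contains a spike and that segment has length at least two;
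\item $A/2$, if one of them is a single spike, by Lemma \ref{sums}(b);
\item $A/2$, if both contain spikes, since one of them then has length of order $n$.
\end{itemize}
Each bound is at most $(2-2\eta)L$, so the total gain is less than $\lambda j$. The constant fit therefore wins. Its loss is at least $(1-o(1))rA$.

\subsection{A Low Price: $\lambda\le(2-\eta)L$}

Put $\gamma=\eta/(10k)$. Let $\theta$ rise by $\Delta=n^{\gamma-1/2}$ after each point $\tau_t=\lfloor tn/(k+1)\rfloor$, $1\le t\le k$. For a vector $b$, write $F(b)=\|y-\theta\|^2-\|y-b\|^2$.

Let $i_t$ maximize $z_i$ over $\tau_t<i\le\tau_t+n^{1-2\gamma}$. Then $z_{i_t}^2\ge(2-5\gamma)L$. Construct $b^\circ$ from $\theta$ by delaying the $t$th jump until $i_t$, and fitting $y_{i_t}$ exactly. Each delay costs $O_P(1)$, because $\Delta^2n^{1-2\gamma}=1$. The vector $b^\circ$ has at most $2k$ change points. If $\hat\theta^\lambda$ has $k+x$ change points, comparison with $b^\circ$ gives
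\begin{equation}\label{compare}
F(\hat\theta^\lambda)\ge k(2-5\gamma)L+\lambda(x-k)-o(L).
\end{equation}

On a fitted segment $I$ where $\theta$ is constant, the contributions to $F$ and to the loss both equal $q(I)$. At most $k$ fitted segments straddle a true jump. Cut these at the true jumps. Their contribution to $F$ is at most the sum of $q$ over the resulting parts, which is $o(L)$ by Lemma \ref{sums}(b). Thus
\begin{equation}\label{lossF}
\|\hat\theta^\lambda-\theta\|^2\ge F(\hat\theta^\lambda)-o(L).
\end{equation}

We may assume that the loss is at most $2kL$, since otherwise there is nothing to prove. As $n\Delta^2\gg L$, the midpoints of the $k+1$ true pieces then lie in distinct fitted segments. In particular $x\ge0$. Those segments contribute $o(L)$ to $F$, and each of the other $x$ segments contributes at most $(2+o(1))L$.

If $x<k$, then \eqref{compare} would give
\[
(2L-\lambda)(k-x)\le5\gamma kL+o(L)=\eta L/2+o(L).
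\]
This is impossible, because $2L-\lambda\ge\eta L$. So $x\ge k$. By \eqref{compare} and \eqref{lossF}, the loss is at least $(2k-\eta)L\ge(4r-\eta)L$.

Letting $\eta\to0$ in the two cases proves the theorem for fixed $k$. Since the sequence $\lambda$ was arbitrary, the bound is uniform in $\lambda$.

\subsection{Growing $k$}

Let $k\to\infty$, and fix an even $k'$. Divide the sample into $\lfloor(k+1)/(k'+1)\rfloor$ nearly equal blocks. In each block place an unfavorable signal with at most $k'$ change points, and shift consecutive blocks by a large amount $D$. The whole signal has at most $k$ change points.

As $D\to\infty$ with $n$ fixed, the estimator eventually cuts at every block boundary, and then solves each block separately. By Fatou's lemma and the result for fixed $k'$, the maximum risk is at least
\[
(2-o(1))\frac{k'}{k'+1}\,k\log(n/k).
\]
Let $k'\to\infty$, and recall that $R_n(1,1,k)\sim k\log(n/k)$. A general sequence $k_n$ is handled by passing to subsequences.\qed

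\section{Gaussian Maxima}

This appendix records the two probability estimates used above.

\begin{lemma}\label{chisq}
Let $X_\alpha$ be finitely many chi-squared variables, with $D_\alpha\ge0$ degrees of freedom and arbitrary dependence. For $0<\gamma<1/2$ and constants $c_\alpha$,
\[
E\max_\alpha(\gamma X_\alpha-c_\alpha)\le\log\sum_\alpha(1-2\gamma)^{-D_\alpha/2}e^{-c_\alpha}.
\]
\end{lemma}

\begin{proof}
Bound the maximum by the logarithm of the sum of exponentials, and apply Jensen's inequality.
\end{proof}

\begin{lemma}\label{sums}
For intervals $I\subset\{1,\dots,n\}$, let $q(I)=z(I)^2/|I|$.
\begin{enumerate}
\item[(a)] The maximum of $q(I)+q(I')$ over adjacent intervals is at most $(2+o_P(1))\log n$. The same bound holds for a single $q(I)$.
\item[(b)] For a bounded number of nonrandom points, the maximum of $q(I)$ over intervals containing or adjoining one of them is $O_P(\log\log n)$.
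\end{enumerate}
\end{lemma}

\begin{proof}
Let $G_-(b)$ be the maximum of $q$ over intervals ending at $b$, and $G_+(b)$ the maximum over intervals starting at $b+1$. A maximum over no intervals is zero. These two variables are independent.

Fix $\delta>0$. Group the lengths into $O(\log n)$ geometric ranges of ratio $1+\delta$, and apply the exponential maximal inequality for Gaussian partial sums in each range. This gives
\[
P\{G_\pm(b)>x\}\le C_\delta(\log n)\,e^{-x/(2+2\delta)}.
\]
Part (b) follows, because an interval cut at $b$ has $q(I)\le G_-(b)+G_+(b)$.

The tail bound also gives $E\exp\{G_\pm(b)/(2+4\delta)\}\le C_\delta\log n$. By independence and Markov's inequality,
\[
P\{G_-(b)+G_+(b)>(2+5\delta)\log n\}=o(1/n).
\]
A union bound over $b$ proves (a).
\end{proof}

\end{document}
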